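\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Classification and stability of solitons in linearly coupled attractive and repulsive Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the in-phase bright solitons of two linearly coupled nonlinear Schr\"odinger/Gross-Pitaevskii equations, which describe an attractive condensate coupled by tunnelling to a repulsive or non-interacting one. For any detuning of the wells and any strength of the repulsion, a soliton is proved to be uniquely determined by the ratio $r$ of its two amplitudes. Solitons exist for every chemical potential $\mu$ below the linear spectrum. At the edge of the spectrum they either vanish or acquire algebraic tails. The number of unstable modes of every soliton is determined by the signs of $\mathrm{d}\mu/\mathrm{d}r$ and $\mathrm{d}N/\mathrm{d}r$, where $N$ is the number of atoms. For a detuning $\mu_0\ge3$ this rule reduces to the Vakhitov-Kolokolov criterion, and there is exactly one soliton for each $\mu$. That criterion was believed to hold for all parameters of the model, but it does not. For large negative detuning and weak repulsion, at least three solitons coexist at the same $\mu$, and there are unstable solitons with $\mathrm{d}N/\mathrm{d}\mu<0$.
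\end{abstract}

\begin{keyword}
matter-wave solitons, linearly coupled Schr\"odinger equations, uniqueness, turning points, Vakhitov-Kolokolov criterion
\end{keyword}
\end{frontmatter}

\section{Introduction}

A dilute Bose-Einstein condensate in a cigar-shaped trap is described by the one-dimensional Gross-Pitaevskii equation \cite{GPE}. The sign of its nonlinearity can be tuned near a Feshbach resonance \cite{fesh}, and attraction between the atoms supports bright solitons \cite{bright}. Two parallel traps coupled by tunnelling are the matter-wave counterpart of a dual-core optical fiber. The solitons of such couplers have been studied mostly for self-focusing cores (see Ref.~\cite{AA} and the review \cite{review}).

Condensates also allow the nonlinearities in the two traps to have opposite signs. This setting was introduced by Shchesnovich, Malomed and Kraenkel \cite{SMK}, whose equations are
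\begin{equation}
i\partial_tu+\partial_x^2u+|u|^2u+v=0,\qquad
i\partial_tv+\partial_x^2v-(\mu_0+a|v|^2)v+u=0. \label{model}
\end{equation}
Here $\mu_0$ is the detuning of the wells in units of the tunnelling coefficient, and $a$ measures the repulsion in the $v$-condensate. We take $a\ge0$ throughout, and $\mu_0$ is any real number.

In Ref.~\cite{SMK} one family of in-phase solitons was found numerically, at all chemical potentials permitted by the dispersion law. It was argued there that the Vakhitov-Kolokolov (VK) condition $\mathrm{d}N/\mathrm{d}\mu<0$ \cite{VK} decides their stability for all $a\ge0$. In Ref.~\cite{SCK}, approximate solitons and the exact threshold for their bifurcation from zero were obtained by formal expansions. The two-dimensional model was treated in Ref.~\cite{SC}. The VK criterion for Eqs.~(\ref{model}) has since been quoted as established \cite{SCK,AM}. To our knowledge, it has remained unknown whether the computed solitons are the only ones.

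For the related system with quadratic nonlinearity, uniqueness at fixed frequencies was proved on the line by Lopes \cite{Lopes} and by An, Chern and Shi \cite{ACS}, and recently in higher dimensions by Chen and Wang \cite{CW}. The scheme of Refs.~\cite{Lopes,CW} is to show that every positive solution is nondegenerate, and then to continue it in a parameter. For Eqs.~(\ref{model}), both nondegeneracy and uniqueness at fixed $\mu$ turn out to be false. Our main observation is that both hold if one prescribes the \emph{ratio of the amplitudes} and treats $\mu$ as an unknown. We combine this with continuation as in Ref.~\cite{Lopes}, and with a sign-change argument of the kind familiar from the scalar equation \cite{Kwong}.

Section~\ref{region} collects exact relations for the amplitudes. The solitons are classified in section~\ref{class} (Statement~A). In section~\ref{stab} we count their unstable modes (Statement~B) and show that the VK criterion is valid in one range of parameters and fails in another (Statement~C). Technical steps are placed in the appendices. No numerical results are used.

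\section{The region of soliton existence and relations for the amplitudes}
\label{region}

We set $(u,v)=e^{-i\mu t}Q(x)$ with real $Q=(U,V)$. The linear spectrum begins at $\mu_{\max}=\mu_0/2-\sqrt{\mu_0^2/4+1}$. It is convenient to introduce
\[
\rho=-\mu_{\max},\qquad \kappa=\mu_{\max}-\mu,\qquad \omega=-\mu=\kappa+\rho,\qquad b=\omega+\mu_0=\kappa+1/\rho ,
\]
so that $\mu_0=1/\rho-\rho$, and also $\sigma=\rho+1/\rho$. The profiles satisfy
\begin{equation}
U''=\omega U-U^3-V,\qquad V''=bV+aV^3-U. \label{stat}
\end{equation}
In vector form,
\[
-Q''+(M+\kappa)Q=(U^3,-aV^3),\qquad M=\begin{pmatrix}\rho&-1\\-1&1/\rho\end{pmatrix}\ge0 .
\]

By a \emph{soliton} we mean a solution with $U,V>0$ and $\kappa>0$ that vanishes at infinity. Translates are identified. The origin is a hyperbolic equilibrium of Eqs.~(\ref{stat}), so a soliton decays exponentially with its derivatives. In appendix~\ref{sym} we show that, after a translation, it is even and
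\begin{equation}
U'(x)<0,\quad V'(x)<0\quad(x>0),\qquad U''(0)<0,\quad V''(0)<0. \label{mono}
\end{equation}
We write $U_0=U(0)$, $r=V(0)/U(0)$ and $N=\int_{-\infty}^{\infty}|Q|^2\,\mathrm{d}x$.

The combinations $S=\rho U-V$ and $T=U+\rho V$ diagonalize the linear part:
\begin{equation}
-S''+(\kappa+\sigma)S=\rho U^3+aV^3,\qquad -T''+\kappa T=U^3-a\rho V^3. \label{ST}
\end{equation}
Thus $S$ is a convolution of two positive, even, decreasing functions. It follows that
\begin{equation}
V<\rho U,\qquad S''(0)\le0. \label{Spos}
\end{equation}
For $\kappa<0$ there are no positive localized solutions, since the second equation in (\ref{ST}) would force $T$ to oscillate.

A positive, even, nonincreasing, localized solution with $\kappa=0$ will be called an \emph{edge soliton}. It also has $V<\rho U$, and it can exist only if
\begin{equation}
a>a_c\equiv\rho^{-4}. \label{ac}
\end{equation}
Indeed, for $a\le a_c$ we would have $T''=a\rho V^3-U^3<0$ on the whole line, which is impossible for a positive function. The value $a_c$ is the threshold found in Ref.~\cite{SCK}.

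Localized solutions obey the first integral
\begin{equation}
|Q'|^2=Q\cdot(M+\kappa)Q-\tfrac12(U^4-aV^4),\qquad Q\cdot MQ=S^2/\rho . \label{first}
\end{equation}
At $x=0$ it gives
\begin{equation}
(1-ar^4)U_0^2=2\kappa(1+r^2)+2(\rho-r)^2/\rho . \label{amp}
\end{equation}
The last two inequalities in (\ref{mono}) read
\begin{equation}
U_0^2>\kappa+\rho-r,\qquad (\kappa+1/\rho)r+ar^3U_0^2<1. \label{peak}
\end{equation}
Hence every soliton satisfies
\begin{gather}
0<r<\rho,\qquad ar^4<1,\qquad \kappa<1/r-1/\rho, \label{bound1}\\
0\le U_0^2-2\kappa(1+r^2)-2(\rho-r)^2/\rho<r . \label{bound2}
\end{gather}

\section{Soliton solutions (classification by the amplitude ratio)}
\label{class}

From now on, the subscripts $r$ and $a$ denote partial derivatives at fixed $\mu_0$.

\medskip\noindent\textbf{Statement A.} \emph{For each $\mu_0$ there is a function $A(r)$, $0<r<\rho$, with $a_c<A(r)<r^{-4}$ and the following properties.}
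\begin{itemize}
\item[(i)] \emph{A soliton with amplitude ratio $r$ exists if and only if $a<A(r)$. It is unique, and so is its chemical potential. Both depend analytically on $(r,a)$, and $\mu_a>0$.}
\item[(ii)] \emph{For every $a\ge0$ and every $\mu<\mu_{\max}$ there is at least one soliton.}
\item[(iii)] \emph{For $a\le a_c$ all solitons form a single curve, $0<r<\rho$, which runs from $\mu=-\infty$ to the zero solution at $\mu=\mu_{\max}$.}
\item[(iv)] \emph{For $a>a_c$ one branch starts from $\mu=-\infty$ at $r=0$. At every other end of a branch, $\mu\to\mu_{\max}$ and the solitons converge locally uniformly to an edge soliton, whose tails are}
\begin{equation}
U\sim\left[\frac{2(1+\rho^2)}{a\rho^4-1}\right]^{1/2}\frac1{|x|},\qquad V\sim\rho U. \label{tail}
\end{equation}
\end{itemize}

Formula (\ref{tail}) gives the shape of the ``pedestal'' conjectured in Ref.~\cite{SMK}.

\subsection{A solution of the linearized system on the half-line}
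\label{half}

The linearization of Eqs.~(\ref{stat}) about a soliton is the operator
\[
\Lambda_1=-\frac{\mathrm{d}^2}{\mathrm{d}x^2}+M+\kappa+\mathrm{diag}(-3U^2,\,3aV^2).
\]
In the rest of the main text, integrals without limits are taken over $0<x<\infty$. The solutions $\Phi=(\varphi,\psi)$ of $\Lambda_1\Phi=0$ that decay as $x\to+\infty$ form a two-dimensional space, which contains $Q'$. For such $\Phi$ and any $Y\in H^2$, Green's formula reads
\begin{equation}
\int\Phi\cdot\Lambda_1Y\,\mathrm{d}x=Y'(0)\cdot\Phi(0)-Y(0)\cdot\Phi'(0). \label{green}
\end{equation}

\medskip\noindent\textsl{I. Signs of a decaying solution}

Let $\Phi$ be a decaying solution that is not a multiple of $Q'$. Its Wronskian with $Q'$ is constant and therefore zero. For $x>0$ write $\varphi=fU'$ and $\psi=gV'$. Then
\begin{equation}
J\equiv U'\varphi'-U''\varphi=V''\psi-V'\psi',\qquad f'=\frac{J}{U'^2},\qquad g'=-\frac{J}{V'^2}. \label{J}
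\end{equation}
The equations for $\varphi$ and $U'$ give $J'=V'\varphi-U'\psi$. With $w=f-g$ we obtain
\[
J'=U'V'\,w,\qquad w'=\left(U'^{-2}+V'^{-2}\right)J .
\]
Both coefficients are positive. If $J$ and $w$ vanished together, $\Phi$ would be a multiple of $Q'$. If $Jw\ge0$ at any point, $|J|$ would therefore increase from there on, whereas $J\to0$. Hence $Jw<0$ everywhere.

Choose the sign of $\Phi$ so that $J>0$. Then $J$ decreases, $f$ increases, $g$ decreases, and $f<g$. Since $J(0)=-U''(0)\varphi(0)=V''(0)\psi(0)>0$, we get
\begin{equation}
\varphi(0)>0>\psi(0). \label{opp}
\end{equation}
In particular, $f(0+)=-\infty$ and $g(0+)=+\infty$. If $g$ has a zero, then $f<0$ everywhere. This leaves two possibilities:
\begin{itemize}
\item[(a)] $\psi<0$ everywhere, and $\varphi$ changes sign at most once;
\item[(b)] $\varphi>0$ everywhere, and $\psi$ changes sign exactly once.
\end{itemize}

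\medskip\noindent\textsl{II. The boundary condition adapted to the amplitude ratio}

We now impose
\begin{equation}
Q(0)\cdot\Phi'(0)=0,\qquad\varphi(0)=1. \label{robin}
\end{equation}
By (\ref{mono}), $Q'$ violates the first condition. Together with (\ref{opp}), this shows that exactly one decaying solution satisfies (\ref{robin}). Below, $\Phi$ always denotes this solution. Being the unique solution of a linear boundary-value problem, it depends continuously on the soliton. We define the numbers $m$, $I$ and $K$ by
\[
\Phi'(0)=m\,(r,-1),\qquad I=\int Q\cdot\Phi\,\mathrm{d}x,\qquad K=\int V^3\psi\,\mathrm{d}x .
\]
Since $\Lambda_1Q=(-2U^3,2aV^3)$, formula (\ref{green}) with $Y=Q$ gives
\begin{equation}
\int U^3\varphi\,\mathrm{d}x=aK. \label{orth}
\end{equation}

In case (a) we have $K<0$. By (\ref{orth}), $\varphi$ must change sign, at a point $x_1$. The function $[U^2-U^2(x_1)]\varphi$ is non-negative, so
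\[
U^2(x_1)\int U\varphi\,\mathrm{d}x<\int U^3\varphi\,\mathrm{d}x\le0 .
\]
As $\psi<0$, it follows that $I<0$.

In case (b), Eq.~(\ref{orth}) requires $a>0$ and $K>0$. If $x_2$ is the zero of $\psi$, then $[V^2-V^2(x_2)]\psi\le0$. Hence $V^2(x_2)\int V\psi\,\mathrm{d}x>K>0$, and $I>0$.

In both cases we conclude that
\begin{equation}
I\ne0,\qquad K/I>0. \label{key}
\end{equation}

\subsection{Continuation of the solitons}
\label{cont}

\noindent\textsl{I. Local continuation}

Consider Eqs.~(\ref{stat}) together with the condition $V(0)=rU(0)$. The unknowns are an even $Q\in H^2$ and $\mu$, while $(r,a)$ are parameters. The linearization,
\[
(Y,\delta)\mapsto\big(\Lambda_1Y-\delta\,Q,\;Y_2(0)-rY_1(0)\big),
\]
is a Fredholm operator of index zero.

Let $(Y,\delta)$ belong to its kernel. Then $Y'(0)=0$ and $Y(0)$ is parallel to $Q(0)$, so (\ref{green}) and (\ref{robin}) give $\delta I=0$. Thus $\delta=0$, and $Y$ is a decaying solution of $\Lambda_1Y=0$. Its components do not have opposite signs at $x=0$, so by (\ref{opp}) it is a multiple of $Q'$. Being even, it vanishes.

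By the implicit function theorem, every soliton lies on a locally unique analytic family parametrized by $(r,a)$. The members of this family are positive (appendix~\ref{sym}). Differentiating the equations, we find
\[
\Lambda_1Q_a=\mu_aQ-(0,V^3),\qquad \Lambda_1Q_r=\mu_rQ .
\]
Here $Q_a(0)$ is parallel to $Q(0)$, and $Q_r(0)\cdot(r,-1)=-U_0$. Formula (\ref{green}) now yields
\begin{equation}
\mu_a=K/I>0,\qquad \mu_r=mU_0/I. \label{slopes}
\end{equation}

To pass from local to global statements we use the following fact, proved in appendix~\ref{limits}. Let a sequence of solitons have parameters tending to finite limits $(r,a,\kappa)$. Then a subsequence converges locally uniformly, and one of three cases occurs:
\begin{itemize}
\item[($\alpha$)] $\kappa>0$, the limit is a soliton with ratio $r$, and the convergence is in $H^2$;
\item[($\beta$)] $\kappa=0$, and the limit is an edge soliton with ratio $r\in(0,\rho)$;
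\item[($\gamma$)] $\kappa=0$, $r=\rho$, and the limit is zero.
\end{itemize}

\medskip\noindent\textsl{II. The case $a=0$}

Let $r$ vary in a compact part of $(0,\rho)$. By (\ref{bound1}), $\kappa$ is bounded. Case ($\beta$) is excluded by (\ref{ac}), so these solitons form a compact set. Together with local uniqueness, this shows that the number of solitons with a given $r$ is finite and locally constant. It equals one for small $r$ (appendix~\ref{small}). Hence it equals one for all $r\in(0,\rho)$.

\medskip\noindent\textsl{III. Positive $a$}

Take any soliton and decrease $a$ at fixed $r$. By (\ref{slopes}), $\kappa$ increases, and by (\ref{bound1}) it stays below $1/r$. Only case ($\alpha$) can occur, so the continuation reaches $a=0$. Two solitons with the same $(r,a)$ would arrive at the same soliton there. By local uniqueness they coincide.

The values of $a$ that admit a soliton with ratio $r$ thus form an interval $0\le a<A(r)$, which is bounded by (\ref{bound1}). As $a\to A(r)$, case ($\alpha$) is impossible, since it would extend the interval. So case ($\beta$) occurs, and (\ref{ac}) and (\ref{amp}) give $a_c<A(r)<r^{-4}$. This proves (i).

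The domain $0\le a<A(r)$ is connected, $I$ never vanishes on it, and $I<0$ at $a=0$. Therefore, \emph{for every soliton, $I<0$, $\psi<0$, and $\varphi$ has exactly one zero $x_1$.}

\medskip\noindent\textsl{IV. The ends of the branches}

Fix $a$. The branches are the connected components of the open set $\{r:a<A(r)\}$. By appendix~\ref{small}, one of them starts at $r=0$, where $\mu\to-\infty$. At any other endpoint $\kappa$ is bounded and case ($\alpha$) is impossible, so $\mu\to\mu_{\max}$. The first branch therefore attains every $\mu<\mu_{\max}$, which is (ii).

For $a\le a_c$ the branch is the whole interval $(0,\rho)$, and only case ($\gamma$) is possible at its right end. This is (iii).

For $a>a_c$ we have $r<a^{-1/4}<\rho$, so case ($\beta$) occurs. The limit does not depend on the subsequence, since Eq.~(\ref{amp}) fixes its initial data. The tails (\ref{tail}) are derived in appendix~\ref{limits}. This completes the proof of Statement~A.

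\section{Soliton stability and turning points}
\label{stab}

\subsection{Stability analysis}

Let $Q+X+iY$, with real $X$ and $Y$, be a perturbed profile. In the linear approximation,
\[
\partial_tX=\Lambda_0Y,\qquad\partial_tY=-\Lambda_1X,\qquad
\Lambda_0=-\frac{\mathrm{d}^2}{\mathrm{d}x^2}+M+\kappa+\mathrm{diag}(-U^2,\,aV^2).
\]
Denote by $n_u$ the number of eigenvalues of this system with positive real part.

\medskip\noindent\textbf{Statement B.} \emph{For any soliton, $\Lambda_1$ has one negative eigenvalue if $\mu_r\ge0$ and two if $\mu_r<0$. Its kernel is spanned by $Q'$, except at the turning points $\mu_r=0$, where it is two-dimensional and $N_r>0$. All unstable eigenvalues are real, and}
\begin{equation}
n_u=\begin{cases}0,&\mu_r>0\ \text{ and }\ N_r\le0,\\ 2,&\mu_r<0\ \text{ and }\ N_r<0,\\ 1,&\text{otherwise.}\end{cases} \label{count}
\end{equation}
\emph{If $\mu_r>0$ and $N_r<0$, the soliton is orbitally stable in $H^1$, up to phase shifts and translations.}

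\medskip
It is a general fact that the index changes at turning points \cite{Maddocks}. Statement~B gives its absolute value at every soliton.

\medskip\noindent\textsl{I. Negative eigenvalues of $\Lambda_1$}

Let $\mathcal E$ be the bilinear form of $\Lambda_1$ on $H^1(0,\infty)$. For $Y=(pU',qV')$ with compact support in $x>0$, integration by parts gives
\[
\mathcal E(Y,Y)=\int\left\{U'^2p'^2+V'^2q'^2+U'V'(p-q)^2\right\}\mathrm{d}x\ge0 .
\]
By density, $\mathcal E(Y,Y)\ge0$ whenever $Y(0)=0$. Thus $\Lambda_1\ge0$ on odd functions. By (\ref{opp}), the only odd zero mode is $Q'$.

Even functions correspond to the whole of $H^1(0,\infty)$. Let $\mathcal X$ be the subspace on which $Y(0)$ is parallel to $Q(0)$. By (\ref{opp}), $\Phi\notin\mathcal X$, so $H^1=\mathcal X\oplus\mathbb R\Phi$. This decomposition is orthogonal with respect to $\mathcal E$, because $\mathcal E(Y,\Phi)=-Y(0)\cdot\Phi'(0)$.

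On $\mathcal X$ the form has at most one negative direction, since the condition $Y(0)=0$ has codimension one there. It does have one, since $Q\in\mathcal X$ and
\[
\mathcal E(Q,Q)=-2\int(U^4-aV^4)\,\mathrm{d}x=-2\int\left\{|Q'|^2+Q\cdot(M+\kappa)Q\right\}\mathrm{d}x<0 .
\]
On the remaining direction, $\mathcal E(\Phi,\Phi)=-m\,[r-\psi(0)]$. By (\ref{slopes}) and $I<0$, this number has the sign of $\mu_r$. The count of negative eigenvalues follows.

An even zero mode satisfies the first condition in (\ref{robin}), so it is a multiple of $\Phi$. It exists exactly when $m=0$, i.e., when $\mu_r=0$. In that case $Q_r=c\,\Phi$. From $c\,[r-\psi(0)]=-U_0$ we get $c<0$, and hence $N_r=4cI>0$.

\medskip\noindent\textsl{II. The number of unstable modes}

The following reduction is the one used in Refs.~\cite{VK,SMK}. For $Y=(pU,qV)$ on the whole line,
\[
\langle Y,\Lambda_0Y\rangle=\int_{-\infty}^\infty\left\{U^2p'^2+V^2q'^2+UV(p-q)^2\right\}\mathrm{d}x .
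\]
So $\Lambda_0\ge0$, with kernel spanned by $Q$. Its essential spectrum starts at $\kappa>0$. An eigenmode with eigenvalue $\lambda\ne0$ has $X\perp Q$ and satisfies $P\Lambda_1X=-\lambda^2\Lambda_0^{-1}X$, where $P$ projects onto $Q^\perp$. As $\Lambda_0^{-1}$ is bounded and positive on $Q^\perp$, $\lambda^2$ is real. By the min-max principle, $n_u$ equals the number of negative directions of $\Lambda_1$ on $Q^\perp$.

We use the standard rule for one constraint \cite[Ch.~5]{KP}. If $\Lambda_1Z=Q$, restriction to $Q^\perp$ removes one negative direction when $\langle Z,Q\rangle\le0$, and none otherwise. For $\mu_r\ne0$ we have $Z=Q_r/\mu_r$ and $\langle Z,Q\rangle=N_r/(2\mu_r)$, which gives (\ref{count}). For $\mu_r=0$ the zero mode $\Phi$ is not orthogonal to $Q$. Adding a multiple of it moves the negative direction into $Q^\perp$ without changing the form, so $n_u=1$.

Finally, let $\mu_r>0$ and $N_r<0$. Then $\Lambda_1$ is positive definite on $\{Q,Q'\}^\perp$, and $\Lambda_0$ is positive definite on $Q^\perp$. Thus the Hessian of the conserved functional (the energy minus $\mu N$) is coercive at fixed $N$, modulo the two symmetries. This implies orbital stability \cite{W,GSS}, and Statement~B is proved.

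\subsection{Turning points and the VK criterion}

By Statement~B, the VK criterion gives the right answer where $\mu_r>0$. Where $\mu_r<0$, the soliton is unstable for either sign of $\mathrm{d}N/\mathrm{d}\mu$. It remains to find out whether the second case occurs.

\medskip\noindent\textbf{Statement C.}
\begin{itemize}
\item[(i)] \emph{Let $\mu_0\ge3$ and $a\ge0$. For each $\mu<\mu_{\max}$ there is exactly one soliton. It has an unstable eigenvalue if and only if $\mathrm{d}N/\mathrm{d}\mu>0$.}
\item[(ii)] \emph{Let $\mu_0\le-1000$ and $0\le a\le a_c$. There are at least three solitons for each $\mu$ with}
\begin{equation}
\frac{36}{\rho^2}\le\mu_{\max}-\mu\le\frac1{20\rho}. \label{window}
\end{equation}
\emph{Moreover, there is an interval of $r$ on which $\mathrm{d}N/\mathrm{d}\mu<0$ and the solitons are linearly unstable.}
\end{itemize}

\noindent\textsl{I. Positive detuning}

We derive two necessary conditions for a turning point. At such a point $\Phi'(0)=0$.

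First, take the even function $Y=(xU'+U,\;xV'+3V-2\omega U)$. Equations (\ref{stat}) give
\begin{gather*}
\Lambda_1(xQ')=-2Q'',\qquad \Lambda_1(U,0)=(V-2U^3,\,-U),\\
\Lambda_1(0,V)=(-V,\,U+2aV^3),\qquad \Lambda_1(0,U)=(-U,\,\mu_0U+U^3+V+3aV^2U).
\end{gather*}
Hence $\Lambda_1Y=(0,-2B)$, where
\[
B=(\omega\mu_0-2)U+\omega U^3+(\omega+b)V+aV^2(3\omega U-2V).
\]
By (\ref{green}), $\int B\psi\,\mathrm{d}x=0$. Since $\psi<0$ and $V<\omega U$, this requires
\begin{equation}
\omega\mu_0<2. \label{nec1}
\end{equation}

Second, the function $h=-\psi-\varphi/\rho$ satisfies
\[
h''=(\kappa+3aV^2)h+\frac3\rho(U^2+aV^2)\varphi,\qquad h'(0)=0 .
\]
By (\ref{J}), $\psi(0)=-U''(0)/V''(0)$, so $h(0)=S''(0)/[\rho V''(0)]$. This is non-negative by (\ref{Spos}). Hence $h\ge0$ on $[0,x_1]$, where $\varphi\ge0$. Further,
\[
(U\varphi'-U'\varphi)'=Uh+(1/\rho-2U^2)U\varphi+V\varphi .
\]
If $2U_0^2\le1/\rho$, the right-hand side is positive on $(0,x_1)$. Then $\varphi/U$ increases there, which contradicts $\varphi(x_1)=0$. Thus a turning point also requires
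\begin{equation}
2\rho U_0^2>1. \label{nec2}
\end{equation}

For $\mu_0\ge3$ we have $\rho<1/3$, and (\ref{nec1}) gives $\omega<2/3$. By (\ref{bound2}),
\[
U_0^2<2\kappa(1+\rho^2)+2\rho\le2\omega(1+\rho^2)<\frac{40}{27}<\frac1{2\rho},
\]
which contradicts (\ref{nec2}). So $\mu_r$ has no zeros on the connected domain $0\le a<A(r)$. It is positive for small $r$ (appendix~\ref{small}), hence everywhere.

No branch can now have a left endpoint $r>0$, because $\mu$ would have to increase from the value $\mu_{\max}$. There is thus a single branch, on which $\mu$ increases from $-\infty$ to $\mu_{\max}$. Together with (\ref{count}), this proves (i).

\medskip\noindent\textsl{II. Large negative detuning}

Let $\mu_0\le-1000$, so that $\rho>1000$, and let $a\le a_c$. By Statement~A, $\kappa(r)$ is continuous on $(0,\rho)$, with the limits $+\infty$ and $0$ at the ends. We estimate it at two points.

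At $r=2\rho/3$, put $\theta=ar^4\le16/81$. Inserting the first inequality of (\ref{peak}) into (\ref{amp}), we get $\kappa(1+\theta+2r^2)>\rho(1-3\theta)/9$. Therefore
\begin{equation}
\kappa(2\rho/3)>\frac{11\rho}{486+216\rho^2}>\frac1{20\rho}. \label{lower}
\end{equation}

At $r=\sqrt\rho$ we need an upper bound. Since $\kappa$ decreases with $a$, it suffices to take $a=0$. From (\ref{amp}) and $\kappa<1/r$,
\[
1.87\rho<2\omega-4r<U_0^2<2\rho .
\]
For $x>0$, regard $V$ as an increasing function of $U$. Then $G(U)=\int_0^UV\,\mathrm{d}U$ is convex, so $G(U)\le UG(U_0)/U_0$. The first equation in (\ref{stat}) integrates to $U'^2=\omega U^2-U^4/2-2G(U)$, and this expression vanishes at $U=U_0$. Consequently,
\[
U'^2\ge\tfrac12U(U_0-U)\left(U^2+UU_0+U_0^2-2\omega\right).
\]
For $U\ge U_1\equiv4r/U_0$, the right-hand side is at least $U^3(U_0-U)/2$. Hence
\[
\int_{U\ge U_1}U^3\,\mathrm{d}x\le\sqrt2\int_0^{U_0}\frac{U^{3/2}\,\mathrm{d}U}{\sqrt{U_0-U}}=\frac{3\sqrt2\,\pi}{8}U_0^2<\frac53U_0^2 .
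\]
Now multiply the second equation in (\ref{ST}) by $e^{-kx}$, with $k=\sqrt\kappa$, and integrate:
\[
k\rho^{3/2}U_0<kT(0)=\int U^3e^{-kx}\,\mathrm{d}x<\frac53U_0^2+\frac{U_1^3}{k}.
\]
For $z=k\rho$ this becomes
\[
z^2<\frac{5U_0}{3\sqrt\rho}\,z+\frac{64\rho^2}{U_0^4}<2.4\,z+18.4 .
\]
So $z<6$, that is,
\begin{equation}
\kappa(\sqrt\rho)<36/\rho^2 . \label{upper}
\end{equation}

The interval (\ref{window}) is non-empty, since $\rho>720$. By (\ref{lower}) and (\ref{upper}), each value of $\kappa$ in it is attained in each of the intervals $(0,\sqrt\rho)$, $(\sqrt\rho,2\rho/3)$ and $(2\rho/3,\rho)$. This gives three different solitons.

The same estimates show that $\mu_r<0$ somewhere, while $\mu_r>0$ for small $r$. Let $r_0$ be the left end of a maximal interval on which $\mu_r<0$. It is a turning point, so $N_r(r_0)>0$. Just to the right of $r_0$ we have $\mu_r<0<N_r$. There $\mathrm{d}N/\mathrm{d}\mu<0$, and yet $n_u=1$. This proves (ii).

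Part (ii) contradicts the assertion of Ref.~\cite{SMK} that $\Lambda_1$ has only one negative eigenvalue for all $a\ge0$. The argument in appendix~C of that paper covers eigenfunctions with nodeless, monotonic components. The mode that crosses zero at a turning point is $\Phi$, and its $u$-component has a node. There is no conflict with the computations of Ref.~\cite{SMK}, which concern much smaller $|\mu_0|$.

\section{Conclusion}

We have classified the exponentially localized in-phase solitons of Eqs.~(\ref{model}) for all $a\ge0$ and all $\mu_0$. The amplitude ratio is a global coordinate on this set, while the chemical potential in general is not. A soliton is stable if $\mu$ increases and $N$ decreases with the ratio, and it is linearly unstable if either trend is reversed. The VK criterion tests only the quotient of the two slopes, and for large negative detuning it accepts unstable solitons.

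Several questions remain open. The constants in Statement~C are not optimal, and we have not found the exact boundary of the region with turning points. Statements~A and~B do not depend on that boundary. We have not decided whether the value $n_u=2$ is attained, or whether detached branches occur for $a>a_c$. The stability of the edge solitons also remains to be studied.

\appendix

\section{Symmetry and positivity}
\label{sym}

We use the method of moving planes for cooperative systems \cite{BS}. For a soliton and a real $\ell$, set $W(x)=Q(2\ell-x)-Q(x)$ on $x>\ell$. Then
\[
-W''+(M+\kappa)W=(c_1W_1,c_2W_2),
\]
where $c_2\le0$, and $c_1\le3U^2$ wherever $W_1<0$. Let $W^-=\min(W,0)$, taken componentwise. The off-diagonal entries of $M$ are negative, so $W^-\cdot MW\ge W^-\cdot MW^-\ge0$. Multiplication by $W^-$ gives
\[
2\sqrt\kappa\,\|W_1^-\|_\infty^2\le\int_\ell^\infty\left\{|(W^-)'|^2+\kappa|W^-|^2\right\}\mathrm{d}x\le3\|W_1^-\|_\infty^2\int_{x>\ell,\;W_1<0}U^2\,\mathrm{d}x .
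\]
Thus $W\ge0$ whenever the last integral is small, and in particular for large $\ell$.

Let $\ell_0$ be the smallest number such that $W\ge0$ for all $\ell\ge\ell_0$. It is finite because $Q$ vanishes at $-\infty$. Suppose $W\not\equiv0$ at $\ell_0$. By the strong maximum principle, both components of $W$ are then positive for $x>\ell_0$. The last integral tends to zero as $\ell\to\ell_0$, which contradicts the choice of $\ell_0$.

So $Q$ is symmetric about $\ell_0$, which we take to be $0$, and $Q'\le0$ for $x>0$. The strong maximum principle and Hopf's lemma, applied to $\Lambda_1Q'=0$, give (\ref{mono}).

Next, let $Q\ne0$ be any real $H^2$ solution with $\kappa>0$ and $a\ge0$. Multiplication of the equations by $Q^-$ gives $\kappa\|Q^-\|_2^2\le\|U^-\|_4^4$. If $\|U^-\|_\infty^2<\kappa$, then $Q^-=0$, and $Q$ is positive by the strong maximum principle. This applies to all solutions close to a soliton in $H^2$.

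\section{Limits of solitons}
\label{limits}

Let the parameters of the solitons $Q_n$ tend to finite limits $(r,a,\kappa)$. By (\ref{bound2}) their amplitudes are bounded. A subsequence therefore converges in $C^2_{\rm loc}$ to a non-negative, even solution $Q$, which is nonincreasing for $x>0$ and obeys (\ref{first}). If $Q=0$, then (\ref{bound2}) gives $\kappa=0$ and $r=\rho$, which is case ($\gamma$). Otherwise both components are positive, by the strong maximum principle.

As $x\to\infty$, $Q$ tends to an equilibrium $Q_\infty=(U_\infty,V_\infty)$. The quantity $Q_\infty\cdot(M+\kappa)Q_\infty$ equals $U_\infty^4-aV_\infty^4$ by (\ref{stat}), and half of that by (\ref{first}). Hence it is zero. As $M+\kappa\ge0$, we get $(M+\kappa)Q_\infty=0$, and then Eqs.~(\ref{stat}) give $Q_\infty=0$. So $Q$ is a soliton or an edge soliton.

If $\kappa>0$, monotonicity gives $U_n^2\le\kappa_n/2$ beyond a fixed point, for large $n$. There $T_n''\ge\kappa_nT_n/2$ by (\ref{ST}). The decay is thus uniformly exponential, and the convergence holds in $H^2$.

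It remains to derive (\ref{tail}). For an edge soliton $T''/T\to0$ as $x\to\infty$. The Riccati equation for $T'/T$, whose solution cannot blow up, then gives $T'/T\to0$. Hence $T(x+y)\le Ce^{\sqrt\sigma|y|/6}\,T(x)$ for all $x$ and $y$. The convolution formula for $S$ yields $S=O(T^3)$, so $U\sim T/(1+\rho^2)$ and $V\sim\rho U$. Therefore
\[
T''\sim\gamma T^3,\qquad\gamma=\frac{a\rho^4-1}{(1+\rho^2)^3}>0 .
\]
Integration gives $T'^2\sim\gamma T^4/2$ and then $T\sim\sqrt{2/\gamma}\,/x$, which is (\ref{tail}).

\section{Solitons with a small amplitude ratio}
\label{small}

Fix $a\ge0$ and put $\epsilon=1/\omega$, $\xi=x/\sqrt\epsilon$, $U=p(\xi)/\sqrt\epsilon$, $V=\sqrt\epsilon\,q(\xi)$. Then
\begin{equation}
-p''+p-p^3=\epsilon^2q,\qquad-q''+(1+\epsilon\mu_0)q+a\epsilon^2q^3=p,\qquad r=\epsilon\,\frac{q(0)}{p(0)}. \label{scaled}
\end{equation}
At $\epsilon=0$ there is the solution $p_0=\sqrt2\,\mathrm{sech}\,\xi$, $q_0=(1-\partial_\xi^2)^{-1}p_0>0$. The linearization about it is triangular. Its diagonal entries, $-\partial_\xi^2+1-6\,\mathrm{sech}^2\xi$ and $-\partial_\xi^2+1$, are invertible on even functions.

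So there is a locally unique analytic family of even solutions. By appendix~\ref{sym}, it consists of solitons for small $\epsilon>0$. Along it, $\mathrm{d}r/\mathrm{d}\epsilon>0$ and $\mu=-1/\epsilon$. Hence it contains exactly one soliton for each small $r$, and $\mu_r>0$.

We show that there are no others. Take any sequence of solitons with $r\to0$. Since $r=0$ occurs in none of the cases ($\alpha$)--($\gamma$), we have $\kappa\to\infty$, i.e., $\epsilon\to0$. By (\ref{bound2}), $p(0)\to\sqrt2$. By (\ref{bound1}), $q\le q(0)=r\omega\,p(0)$ is bounded. So $p\to p_0$ locally uniformly.

By monotonicity, $p\le1/2$ beyond a fixed point. There, for small $\epsilon$, the function $\tau=p+q/4$ satisfies
\[
\tau''\ge\left(\tfrac34-p^2\right)p+\left(\tfrac14(1+\epsilon\mu_0)-\epsilon^2\right)q\ge\tau/2 .
\]
The decay is thus uniformly exponential, and Eqs.~(\ref{scaled}) give $(p,q)\to(p_0,q_0)$ in $H^2$. The solitons of the sequence therefore belong, eventually, to the family constructed above.

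\end{document}
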